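\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}

\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}

\newenvironment{proof}{\noindent{\bf Proof.}\ }{\quad\rule{4pt}{4pt}\medskip}

\title{Absolutely Continuous Fixed Points of Belief Propagation\\ and the Marginals of Random 2-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributional fixed points of belief propagation for binary variables on a supercritical Galton--Watson tree are studied, with disorder that may be purely discrete. Under nondegeneracy and second moment conditions, every nonconstant fixed point is shown to be absolutely continuous on the event that the tree is infinite. This determines the Lebesgue decomposition of the limiting distribution of marginals in random 2-SAT throughout the satisfiable phase. A closed equation for an exponential moment implies that the density is unbounded on every interval. For the Ising model on a Bethe lattice in a bounded random field, the density is smooth.
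\end{abstract}

\section{Introduction}

Sparse random formulas and spin systems on sparse random graphs look locally like random trees. On a tree, the marginal of a variable is computed from those in the subtrees below it by a rational recursion, known as belief propagation. The statistics of the marginals are therefore described by a nonlinear fixed point equation for a probability distribution \cite{MM}.

A basic example is a random 2-SAT formula, in which each variable occurs in $d$ clauses on average. It is satisfiable with high probability for $d<2$ \cite{CR,Go}. The marginal of a variable is the fraction of satisfying assignments in which it is true. It was proven in \cite{ACO} that for $0<d<2$ the empirical distribution of the marginals converges in probability to a measure $\pi_d$ on $(0,1)$, the limit of the belief propagation iteration started from the value $1/2$. This measure gives the exponential growth rate of the number of solutions, as predicted in \cite{MZ}.

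No formula for $\pi_d$ is known. M\"uller, Neininger and Zhu \cite{MNZ} have shown that its atoms are exactly the rational numbers in $(0,1)$, that it is purely atomic for $d\le1$, and that it has a nontrivial continuous part for $1<d<2$. This is the closest earlier work. It leaves open whether the continuous part is singular, absolutely continuous, or a mixture of both.

Both types occur in related problems. Recursions along a chain with discrete disorder often produce Cantor measures, as for the one-dimensional random field Ising model \cite{BA}. For {\it linear} recursions with branching, densities are obtained from a product formula for the Fourier transform \cite{FJ,Le,Liu}. Nonlinear recursions have no such formula, and discrete disorder provides no smoothing in any finite number of steps. The same difficulty is met for the random field Ising model on a Bethe lattice \cite{Br}, and in a question on conductances of random trees raised in \cite{LPP2}. Our main result is that, for binary variables, branching alone creates a density.

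We work with logarithmic odds, so that the marginal corresponding to $x\in\R$ is $\sigma(x)=1/(1+e^{-x})$. A function $F:\R^N\to\R$, $N\ge0$, is called {\it admissible} if
$$
 F(x)=\log\frac{P_1(e^{x_1},\dots,e^{x_N})}{P_0(e^{x_1},\dots,e^{x_N})}\,,
$$
where $P_0$ and $P_1$ are nonzero polynomials with nonnegative coefficients, of degree at most one in each variable. This is the form of a belief propagation update for binary variables. For a random integer $N$ and a random admissible $F$, consider the equation
\begin{equation}\label{RDE}
 X\overset{\rm law}{=}F(X_1,\dots,X_N)\,,
\end{equation}
where the $X_i$ are independent copies of the real random variable $X$, independent of $(N,F)$.

Two families of examples will be treated:
\begin{align*}
 \mbox{\bf $k$-SAT:}\quad & F=\sum_{a=1}^{D}\eps_a\log\Big(1-\prod_{j=1}^{k-1}\sigma(\eps_{aj}x_{aj})\Big)\,,\qquad N=(k-1)D\,,\\
 \mbox{\bf Ising:}\quad & F=h+\sum_{i=1}^{N}\log\frac{e^{x_i+J_i}+1}{e^{x_i}+e^{J_i}}\,.
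\end{align*}
In the first, $D$ is Poisson with mean $d$, and the $\eps$'s are independent fair signs. In the second, $N,h,J_1,J_2,\dots$ are independent, the $J_i$ have the same law, and $N$, $h$, $J_1$, $\log|J_1|$ are square integrable. The temperature is absorbed in $h$ and $J_i$, and spin glasses are included. With $g=\log\sigma$ and a renaming of the signs, the 2-SAT equation reads
\begin{equation}\label{2SAT}
 X\overset{\rm law}{=}\sum_{i=1}^{D}\eps_i\,g(\eps_i'X_i)\,.
\end{equation}

The general assumptions are
\begin{align}
 &1<\E N<\infty\,,\qquad \E X^2<\infty\,,\qquad X\mbox{ is not a.s. constant}\,,\label{A1}\\
 &0<|\partial_iF(X_1,\dots,X_N)|<1\ \mbox{ a.s. for } i\le N\,,\qquad
 \E\sum_{i=1}^N\log^2|\partial_iF(X_1,\dots,X_N)|<\infty\,.\label{A2}
\end{align}
Neither uniqueness of the solution nor decay of correlations is required. We shall prove that the law of $X$ is the sum of the contribution of the finite trees and an absolutely continuous measure. In particular, $\pi_d$ has no singular continuous part. For $1<d<2$ the density is positive almost everywhere and lies locally in some $L^p$ with $p>1$, but it is bounded on no interval. The optimal $p$ is not determined here, and variables with more than two values are not treated.

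The proof resamples the tree far from the root, at many places and at random depths. Whatever the frequency, many of these changes move the value at the root by a suitable fraction of a wavelength, and their effects are almost additive. Several ingredients are classical: the extraction of independent coin tosses from a random variable (see \cite{AGKW}), the linearization of a phase on a small scale \cite{Ka}, and the stationarity of a Galton--Watson tree along a random ray \cite{LPP1}. Deducing a density from a different approximation on each scale follows \cite{DR,FP}.

The paper is organized as follows. In Section \ref{sec:tree} solutions are realized on a random tree, and the assumptions are verified for the examples. Section \ref{sec:moments} deals with the exponential moments for 2-SAT, which exhibit a critical degree. The main Fourier estimate is derived in Section \ref{sec:Fourier}. Existence and regularity of densities are proven in Section \ref{sec:dens}.

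\section{The recursion on the tree}\label{sec:tree}

\begin{The}\label{th:ex}
a) For $0<d<2$, the iteration of \eqref{2SAT} started from $0$ converges in law to a symmetric solution with $\E X^2<\infty$. For $1<d<2$ it satisfies \eqref{A1}, \eqref{A2}.\\
b) For $k\ge3$ and $(k-1)d>1$, every solution of the $k$-SAT equation satisfies \eqref{A1}, \eqref{A2}.\\
c) For $\E N>1$, every nonconstant solution of the Ising equation satisfies \eqref{A1}, \eqref{A2}.
\end{The}

\begin{proof}
a) Run the recursion on one Galton--Watson tree with independent signs, and let $X^{(n)}$ be the value at the root when the values in generation $n$ are set to $0$. Since $g$ is increasing and $g(x)-g(-x)=x$, the numbers $g(x)-g(y)$ and $g(-y)-g(-x)$ have the same sign and add up to $x-y$. The sum of their squares is therefore at most $(x-y)^2$. The signs $\eps_i$ remove the mixed terms, whence
$$
 \E\big(X^{(n+1)}-X^{(n)}\big)^2\le\frac d2\,\E\big(X^{(n)}-X^{(n-1)}\big)^2\,.
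$$
Thus $X^{(n)}$ converges in $L^2$, and the limit is a symmetric solution.

For every $k\ge2$, a solution is nonconstant, since $F=0$ for $D=0$ and $F\ne0$ for $D=1$. With $\sigma_j=\sigma(\eps_{aj}x_{aj})$,
$$
 |\partial_{aj}F|=\frac{(1-\sigma_j)\prod_l\sigma_l}{1-\prod_l\sigma_l}\in(0,1)\,,\qquad
 -\log|\partial_{aj}F|\le k\log2+2\sum_l|x_{al}|\,.
$$
So \eqref{A2} follows from $\E X^2<\infty$.

b) Only the second moment remains to be checked. Since $1-\prod_l\sigma_l\ge1-\sigma_j$ for every $j$, the $a$-th term of $F$ is bounded in modulus by $\log2+|x_{a1}|\wedge|x_{a2}|$. For $r,R>0$, the $L^2$ norm $A_R$ of $|X|\wedge R$ therefore satisfies
$$
 A_R\le(\E D^2)^{1/2}\Big(\log2+r+\P(|X|>r)^{1/2}A_R\Big)\,.
$$
For a large fixed $r$ this bounds $A_R$ independently of $R$.

c) This follows from $|F|\le|h|+\sum_i|J_i|$ and $\partial_iF=\sinh J_i/(\cosh J_i+\cosh x_i)$.
\end{proof}

For 2-SAT, $X$ always denotes the solution from a). The law of $\sigma(X)$ is the measure $\pi_d$ of \cite{ACO}.

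Admissibility is used through the following bounds, which are uniform in the depth of the recursion.

\begin{Lem}\label{lem:adm}
Admissibility is preserved when variables are frozen, and when variables are replaced by admissible functions of disjoint sets of new variables. The partial derivatives of order $r\ge1$ of an admissible function are bounded by a constant depending only on $r$, equal to $1/2$ for $r=2$. An admissible function $\Psi$ of one variable satisfies
\begin{equation}\label{dist}
 e^{-|y-z|}\,|\Psi'(z)|\,|y-z|\le|\Psi(y)-\Psi(z)|\le e^{|y-z|}\,|\Psi'(z)|\,|y-z|\,.
\end{equation}
\end{Lem}

\begin{proof}
The first statement follows by clearing denominators. The derivatives of $\log P_i(e^{x_1},\dots,e^{x_N})$ are cumulants of a random vector with values in $\{0,1\}^N$, which gives the second. For $\Psi(x)=\log\frac{a_1e^x+b_1}{a_0e^x+b_0}$,
$$
 \Psi'(x)=\frac{(a_1b_0-a_0b_1)\,e^x}{(a_1e^x+b_1)(a_0e^x+b_0)}\,.
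$$
Either $\Psi$ is constant, or $|(\log|\Psi'|)'|\le1$. This implies \eqref{dist}.
\end{proof}

Now let \eqref{A1}, \eqref{A2} hold. Attach independent copies $(N_v,F_v)$ of $(N,F)$ to the vertices of a Galton--Watson tree, where $N_v$ is the number of children of $v$. By Kolmogorov's extension theorem there are values $X_v$, with the law of $X$, such that $X_v$ is $F_v$ applied to the values of the children. Given the $(N_u,F_u)$ in the generations before $m$, the subtrees rooted in generation $m$, with their functions and values, are independent copies of the whole tree. This is the invariant recursive tree process of \cite{AB}. We identify $X$ with the value at the root. By Lemma \ref{lem:adm},
$$
 X=F^{(m)}\big((X_v)_{|v|=m}\big)\,,
$$
with an admissible $F^{(m)}$ determined by the generations before $m$.

The tree is infinite with probability $\rho>0$. We write $\P^*$, $\E^*$ for conditioning on this event, and $\nu$ for the law of $X$ under $\P^*$. A vertex is called {\it infinite} if its subtree is. Let $V_m$ be the set of infinite vertices in generation $m$. Let $\mathcal F_m$ be generated by the $(N_u,F_u)$ with $|u|<m$, by $V_m$, and by the subtrees of the other vertices of generation $m$. Given $\mathcal F_m$, the subtrees rooted in $V_m$ are independent with law $\P^*$.

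Under $\P^*$, a {\it ray} $v_0,v_1,\dots$ starts at the root and moves at each step to a uniformly chosen infinite child. Put $Z_j=X_{v_j}$. Let $\Phi_j$ be $F_{v_{j-1}}$ as a function of the variable belonging to $v_j$, the other variables being frozen at their values. Then
$$
 X=\Phi_1\circ\dots\circ\Phi_n(Z_n)\,.
$$
By induction, the $\Phi_j$ are independent and identically distributed, and the subtree of $v_n$ has law $\P^*$ and is independent of $\Phi_1,\dots,\Phi_n$. In particular $Z_n$ has law $\nu$. With
$$
 s_j=-\log|\Phi_j'(Z_j)|\,,\qquad S_n=s_1+\dots+s_n\,,
$$
the sequence $(s_j,Z_j)$ is stationary. By \eqref{A1}, \eqref{A2} and $\P^*\le\P/\rho$,
\begin{equation}\label{ray}
 s_j>0\quad\mbox{a.s.}\,,\qquad \E^*(s_j^2+Z_j^2)<\infty\,.
\end{equation}

\begin{Lem}\label{lem:nondeg}
There is $r>0$ such that $\nu\{y:\ |y|\le1/r,\ |y-z|\ge r\}\ge r$ for all $z\in\R$.
\end{Lem}

\begin{proof}
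It suffices to show that $\nu$ is not a Dirac mass. Suppose $\nu=\delta_c$. The event that $N\ge2$ and the first child is infinite has positive probability. On it, $F(X_1,\dots,X_N)=c$, also after replacing $X_2$ by an independent copy. The copy differs from $X_2$ with positive conditional probability. By \eqref{A2} and \eqref{dist} it then changes the value of $F$, a contradiction.
\end{proof}

\section{Exponential moments for 2-SAT}\label{sec:moments}

Let $0<d<2$. For $s\ge0$ define
$$
 M(s)=\E e^{sX}=\E\cosh(sX)\,,\qquad \alpha(d)=\sup\{s:\ M(s)<\infty\}\,.
$$
The right hand side of \eqref{2SAT} is a compound Poisson variable, so that
\begin{equation}\label{CP}
 \log M(s)=\frac d2\,\E\Big[\cosh\big(sg(X)\big)+\cosh\big(sg(-X)\big)-2\Big]\,.
\end{equation}
For $s=1$ this equation is closed. Indeed $e^{g(x)}+e^{g(-x)}=1$ and $e^{-g(x)}+e^{-g(-x)}=2+2\cosh x$, which gives
\begin{equation}\label{closed}
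 \log M(1)=\frac d2\Big(M(1)-\frac12\Big)\,.
\end{equation}
The difference of the two sides is maximal at $M(1)=2/d$. Hence \eqref{closed} has a finite solution only if $de^{-d/4}\le2/e$, that is, if $d\le d_*\approx0.928$. What matters below is $d_*<1$, which follows from $e^{3/4}>2$. The mean odds are thus already infinite when infinite trees first appear.

\begin{Lem}\label{lem:alpha}
For $1<d<2$ it holds that $0<\alpha(d)<1$. Moreover, $\alpha(d)\to0$ as $d\to2$.
\end{Lem}

\begin{proof}
The two numbers $|g(x)|$ and $|g(-x)|$ are, in some order,
\begin{equation}\label{two}
 |x|+b\quad\mbox{and}\quad b\,,\qquad\mbox{with } b=\log(1+e^{-|x|})\in(0,\log2]\,.
\end{equation}
The analogue of \eqref{CP} for $M_n=\E e^{sX^{(n)}}$ therefore gives
$$
 \log M_{n+1}\le\frac d2\big(2^sM_n+2^s-2\big)\,,\qquad M_0=1\,.
$$
Since $d<2$, there is $\bar M>1$ with $\log\bar M>\frac d2(\bar M-1)$. For small $s>0$, induction yields $M_n\le\bar M$, and Fatou's lemma shows $\alpha>0$.

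In the other direction, \eqref{CP} and \eqref{two} imply $\log M(s)\ge\frac d2(M(s)-1)$. Because $\log y\le(y-1)/\sqrt y$ for $y\ge1$, we obtain $M(s)\le4/d^2$ whenever $M(s)$ is finite. By monotone convergence this bound holds for all finite $s\le\alpha$. If $\alpha\ge1$, then $M(1)$ would be a finite solution of \eqref{closed}, which is impossible. Finally,
$$
 1+\frac{\alpha^2}2\,\E X^2\le M(\alpha)\le\frac4{d^2}\,,\qquad \E X^2=d\,\E g(X)^2\ge\frac d2\log^22\,,
$$
which proves the last statement.
\end{proof}

\section{Decay of the Fourier transform}\label{sec:Fourier}

We return to the general equation \eqref{RDE}, and write $\widehat\nu(\xi)=\int e^{i\xi x}\nu(dx)$.

\begin{Lem}\label{lem:main}
Let \eqref{A1}, \eqref{A2} hold. There are $c,c_0>0$ with the following property. For every large $L$ and every integer $m$ with $L^{3/4}\le m\le c_0L$, there is a decomposition $\nu=\nu_L+\nu_L'$ into nonnegative measures, such that
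\begin{align}
 &|\widehat\nu_L(\xi)|\le e^{-4L/5}\qquad\mbox{for } e^L\le|\xi|\le e^{21L/20}\,,\label{band}\\
 &\nu_L'(\R)\le4\,\P^*(S_m>L/20)+e^{-cm}\,.\label{bad}
\end{align}
\end{Lem}

\begin{proof}
We work under $\P^*$, with
$$
 V=V_m\,,\qquad W=L^{2/3}\,,\qquad n_0=\lceil L^{7/6}\rceil\,,\qquad\delta=e^{-19L/20}\,.
$$

{\it Step 1: Resampling.} From each $v\in V$ start an independent ray, with the associated quantities $\Phi^v_j$, $Z^v_j$, $s^v_j$, $S^v_j$. Independently of everything else, choose $n(v)$ uniformly in $\{1,\dots,n_0\}$ and $Y_v$ with law $\nu$. Put
$$
 X_v'=\Phi_1^v\circ\dots\circ\Phi^v_{n(v)}(Y_v)\,,\qquad\Delta_v=X_v'-X_v\,,\qquad V'=\{v\in V:\ |\Delta_v|\le\delta\}\,.
$$
The value $X_v$ is given by the same composition, applied to $Z^v_{n(v)}$. This variable has law $\nu$ and is independent of the composition. Given $\mathcal F_m$, the pairs $(X_v,X_v')$ are thus independent, and each of them is exchangeable.

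Let $\eta_v\in\{0,1\}$ be further independent fair coins, and replace $X_v$ by $X_v+\eta_v\Delta_v$ for $v\in V'$. Membership in $V'$ is symmetric in $X_v$ and $X_v'$, so the conditional law of $(X_v)_{v\in V}$ is unchanged. Hence the resulting value $X(\eta)$ of $F^{(m)}$ has law $\nu$. Denoting by $\nu^\omega$ its conditional law given everything except the coins, we have $\nu=\E^*\nu^\omega$.

Let $a_v$ be the derivative of $F^{(m)}$ with respect to $x_v$ at the original values. By Lemma \ref{lem:adm},
\begin{equation}\label{Taylor}
 X(\eta)=X+\sum_{v\in V'}a_v\Delta_v\eta_v+\mathcal R(\eta)\,,\qquad|\mathcal R(\eta)|\le(|V|\delta)^2\,,
\end{equation}
and consequently
\begin{equation}\label{cos}
 |\widehat{\nu^\omega}(\xi)|\le\prod_{v\in V'}\Big|\cos\frac{\xi a_v\Delta_v}2\Big|+|\xi|\,(|V|\delta)^2\,.
\end{equation}

{\it Step 2: Good vertices.} We call $v\in V$ {\it regular} if
$$
 S^v_{n_0}\ge2L\,,\qquad\mbox{and}\qquad s^v_n\le W\,,\quad|Z^v_n|\le W\quad\mbox{for }1\le n\le n_0\,.
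$$
We call it {\it good} if it is regular and $|a_v|\ge e^{-L/20}$. By \eqref{ray} and the ergodic theorem, $S_n/n$ has an almost surely positive limit. Also $n_0/L\to\infty$ and $n_0/W^2\to0$. With Chebyshev's inequality it follows that, given $\mathcal F_m$, the vertices of $V$ are independently irregular with probability at most $1/8$, for large $L$.

Let $\theta(v)$ be the probability, given the tree, that a ray from the root passes through $v\in V$. Then $\theta$ is an $\mathcal F_m$-measurable probability measure on $V$. If $N^*$ is the number of infinite children of the root,
$$
 \E^*\sum_{v\in V}\theta(v)^2=\E^*\theta(v_m)=\kappa^m\,,\qquad\kappa:=\E^*[1/N^*]<1\,.
$$
Consider the events
\begin{itemize}
\item[(i)] $|V|\le e^{L/50}$ and $\sum_v\theta(v)^2\le\kappa^{m/2}$,
\item[(ii)] $\theta\{v:\ v\mbox{ is irregular}\}\le1/4$,
\item[(iii)] $\theta\{v:\ |a_v|<e^{-L/20}\}\le1/4$.
\end{itemize}
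By Markov's inequality, (i) fails with probability at most $\rho^{-1}(\E N)^me^{-L/50}+\kappa^{m/2}$. We choose $c_0$ such that $(\E N)^{c_0}\le e^{1/100}$. By Chebyshev's inequality given $\mathcal F_m$, (ii) fails with probability at most $16\kappa^m$. The chain rule gives $|a_{v_m}|=e^{-S_m}$, so (iii) fails with probability at most $4\P^*(S_m>L/20)$.

If all three events occur, the good vertices have $\theta$-measure at least $1/2$. By the Cauchy--Schwarz inequality there are at least $\kappa^{-m/2}/4$ of them.

{\it Step 3: Matching the frequency.} Let $j$ be an integer with $L\le j\le21L/20+1$. A good vertex is called {\it tuned to} $j$ if
\begin{equation}\label{tuned}
 e^{-6W}\le e^j|a_v\Delta_v|\le1\,.
\end{equation}
It then belongs to $V'$, because $|\Delta_v|\le e^{-L}e^{L/20}=\delta$.

We condition on the whole tree, with its functions and values, and on all the rays. This fixes the $a_v$ and the set of good vertices, while the pairs $(n(v),Y_v)$ remain independent with their original laws. For good $v$, the number
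$$
 T_v=j+\log|a_v|+3W
$$
lies in $(0,2L)$. By regularity there is $n\le n_0$ with $T_v\le S^v_n\le T_v+W$. By Lemma \ref{lem:nondeg}, with probability at least $r/n_0$ we have
$$
 n(v)=n\qquad\mbox{and}\qquad r\le|Y_v-Z^v_n|\le W+1/r\,.
$$
The derivative of $\Phi_1^v\circ\dots\circ\Phi^v_n$ at $Z^v_n$ has modulus $e^{-S^v_n}$. In this case \eqref{dist} therefore gives
$$
 r\,e^{-5W-1/r}\le e^j|a_v\Delta_v|\le(W+1/r)\,e^{-2W+1/r}\,,
$$
which implies \eqref{tuned} for large $L$.

Thus the good vertices are tuned to $j$ independently, each with probability at least $r/n_0$. On (i)--(iii), the expected number of tuned vertices is at least $\kappa^{-m/3}$ for large $L$. Chebyshev's inequality and a union bound over $j$ show that, except with probability $4L\kappa^{m/3}$, these events are accompanied by
\begin{itemize}
\item[(iv)] for every $j$, at least $\kappa^{-m/4}$ vertices are tuned to $j$.
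\end{itemize}

{\it Step 4: Conclusion.} Let $G$ be the intersection of (i)--(iv), and define $\nu_L=\E^*[\nu^\omega;G]$ and $\nu_L'=\E^*[\nu^\omega;G^c]$. The estimates above prove \eqref{bad}. For $\xi$ as in \eqref{band}, take $j=\lceil\log|\xi|\rceil$. Each vertex tuned to $j$ contributes a factor at most $\exp(-e^{-13W})$ to \eqref{cos}. On $G$, therefore,
$$
 |\widehat{\nu^\omega}(\xi)|\le\exp\big(-\kappa^{-m/4}e^{-13W}\big)+e^{(21/20+1/25-19/10)L}\,.
$$
The second term equals $e^{-0.81L}$. The first is smaller than $e^{-L}$ for large $L$, since $m\ge L^{3/4}$ and $W=L^{2/3}$. This proves \eqref{band}.
\end{proof}

\section{Densities}\label{sec:dens}

Theorem \ref{th:ac} is the main result. It is made more precise for 2-SAT in Theorem \ref{th:2SAT}, and for trees that branch at every vertex in Theorem \ref{th:smooth}.

\begin{The}\label{th:ac}
Let $X$ be a solution of \eqref{RDE} satisfying \eqref{A1}, \eqref{A2}. Then its law $\nu$, conditioned on the tree being infinite, is absolutely continuous. In particular, this holds in all the cases of Theorem \ref{th:ex} with $\E N>1$.
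\end{The}

\begin{proof}
Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $L_l=(26/25)^l$, and define $\varphi_l$ and $\psi_l$ by
$$
 \widehat\varphi_l(\xi)=\chi(e^{-L_l}\xi)\,,\qquad\psi_l=\varphi_{l+1}-\varphi_l\,.
$$
For $l\ge l_0$ with $l_0$ large, $\widehat\psi_l$ is supported in the band \eqref{band} with $L=L_l$. In the sense of distributions,
\begin{equation}\label{LP}
 \nu=\nu*\varphi_{l_0}+\sum_{l\ge l_0}\nu_{L_l}*\psi_l+\sum_{l\ge l_0}\nu'_{L_l}*\psi_l\,.
\end{equation}
Plancherel's theorem and Young's inequality give
\begin{align}
 &\|\nu_{L_l}*\psi_l\|_{L^2}\le Ce^{-L_l/4}\,,\qquad\|\nu_{L_l}*\psi_l\|_{L^1}\le C\,,\label{L2}\\
 &\|\nu'_{L_l}*\psi_l\|_{L^p}\le C\,\nu'_{L_l}(\R)\,e^{(1-1/p)L_{l+1}}\,,\qquad p\ge1\,.\label{Lp}
\end{align}
We use Lemma \ref{lem:main} with $m=\lceil L^{3/4}\rceil$. By Markov's inequality, $\P^*(S_m>L/20)\le20m\,\E^*s_1/L$, and so $\nu'_L(\R)\le CL^{-1/4}$. The first series in \eqref{LP} converges in $L^2$, and the second in $L^1$. Hence $\nu$ is a locally integrable function.
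\end{proof}

For $k$-SAT, a finite tree produces a rational marginal. The solutions in Theorem \ref{th:ex} a), b) thus have no singular continuous part.

\begin{The}\label{th:2SAT}
Let $1<d<2$, and let $\rho\in(0,1)$ solve $1-\rho=e^{-d\rho}$. Then $\pi_d$ is the sum of a measure of mass $1-\rho$ on the rational numbers and of the image under $\sigma$ of $\rho f(x)\,dx$, where $f$ is a probability density with the following properties:\\
a) $f>0$ almost everywhere.\\
b) $f\in L^p(\R)$ for some $p=p(d)>1$.\\
c) If $p>1/(1-\alpha(d))$, then $f\notin L^p(I)$ for every nonempty open interval $I$. In particular, $f$ is essentially unbounded on every such interval.
\end{The}

\begin{proof}
The decomposition follows from Theorem \ref{th:ac}, with $\nu=f\,dx$.

a) The terms of \eqref{2SAT} belonging to finite children and those belonging to infinite children form two independent compound Poisson sums. The tree is infinite if and only if the second sum is not empty. Therefore
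\begin{equation}\label{conv}
 \nu=\lambda*\tilde\nu\,,\qquad\mbox{law}(X)=(1-\rho)\lambda+\rho\nu\,,
\end{equation}
where $\lambda$ is the law of the first sum, and $\tilde\nu$ that of the second, conditioned to be nonempty.

A child which is a leaf contributes $\pm\log2$. A child whose only child is a leaf can contribute $\pm\log3$. So $\lambda$ has an atom at every point of the dense group $H=\Z\log2+\Z\log3$. From $\nu\ge\lambda(\{0\})\tilde\nu$ we see that $\tilde\nu$ has a density $\tilde f$, and
\begin{equation}\label{shift}
 f\ge\lambda(\{a\})\,\tilde f(\cdot-a)\quad\mbox{a.e.}\,,\qquad a\in H\,.
\end{equation}
The translates by $H$ of a set of positive measure cover almost all of $\R$, which proves a).

b) Along the ray, $\Phi_j(x)=B_j+\eps_jg(\eps_j'x)$, where the $B_j$ are independent and identically distributed, and independent of $Z_m$ for $j\le m$. Since $g'(x)=\sigma(-x)$, we have $s_j=|g(-\eps_j'Z_j)|$. By \eqref{two},
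$$
 s_j\le|Z_j|+2\log2-|g(\eps_j'Z_j)|\le|Z_j|-|Z_{j-1}|+|B_j|+2\log2\,.
$$
Summation gives
$$
 S_m\le|Z_m|+\sum_{j=1}^m\big(|B_j|+2\log2\big)\,.
$$
Fix $0<s<\alpha(d)$, which is possible by Lemma \ref{lem:alpha}. Then $\E^*e^{s|Z_m|}$ is finite and independent of $m$. Also $\E^*e^{s|B_1|}$ is finite, since $|B_1|$ is bounded by the compound Poisson sum $\sum_i|g(\eps_i'X_i)|$ and $\P^*\le\P/\rho$. Hence
$$
 \P^*(S_m>L/20)\le C^{m+1}e^{-sL/20}\,.
$$
We now use Lemma \ref{lem:main} with $m=\lfloor c_1L\rfloor$ and small $c_1>0$, and obtain $\nu_L'(\R)\le e^{-c_2L}$ with $c_2>0$. By \eqref{Lp} and by interpolation in \eqref{L2}, both series in \eqref{LP} converge in $L^p$ if $p>1$ is close enough to $1$.

c) Let $f\in L^p(I)$ with $1<p<\infty$. By \eqref{shift} with $a\in H\cap I$, the density $\tilde f$ is in $L^p$ near $0$. With positive probability the root has exactly one infinite child. So $\tilde\nu$ dominates a positive multiple of the law of $\eps g(\eps'Z)$, where $Z$ has law $\nu$ and $\eps,\eps'$ are independent fair signs. By H\"older's inequality,
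$$
 \P\big(|g(\eps'Z)|\le u\big)\le Cu^{1-1/p}\qquad\mbox{for small }u>0\,.
$$
As $|g(x)|\le e^{-x}$, it follows that $\P(|Z|\ge x)\le Ce^{-(1-1/p)x}$ for large $x$. Thus $\nu$ has exponential moments of all orders $s<1-1/p$. By \eqref{conv} the same is true for $\lambda$, and then for $X$. Therefore $\alpha(d)\ge1-1/p$. Since $\alpha(d)<1$ by Lemma \ref{lem:alpha}, this proves c).
\end{proof}

By Lemma \ref{lem:alpha}, the bound in c) tends to $1$ as $d\to2$. No exponent $p>1$ in b) can therefore serve for all $d\in(1,2)$.

\begin{The}\label{th:smooth}
Let $X$ be a bounded, nonconstant solution of \eqref{RDE}. Assume that there are constants $\bar N$ and $\gamma>0$ such that, almost surely, $2\le N\le\bar N$ and $\gamma\le|\partial_iF(X_1,\dots,X_N)|\le1-\gamma$ for all $i\le N$. Then $X$ has a density in $C^\infty(\R)$.

In particular, this holds for every solution of the Ising equation with constant $N\ge2$, constant coupling $J\ne0$, and a bounded, nonconstant field $h$.
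\end{The}

\begin{proof}
Here $\P^*=\P$. We repeat the proof of Lemma \ref{lem:main} with $m=\lfloor c_1L\rfloor$ and small $c_1>0$. For large $L$, almost surely $2^m\le|V|\le e^{L/50}$, and every $v\in V$ is good. By Step 3 and Chernoff's inequality, at least $2^{m/2}$ vertices are tuned to each $j$, except with probability $\exp(-2^{m/2})$. Assume that this event occurs, and let $e^L\le|\xi|\le e^{21L/20}$.

Instead of estimating the remainder in \eqref{Taylor}, we expand it. Put $b=|V|\delta\le e^{-0.93L}$, and fix an integer $K\ge2$. By Lemma \ref{lem:adm},
$$
 \mathcal R(\eta)=\mathcal R_K(\eta)+O(b^{K+1})\,,
$$
where $\mathcal R_K$ is a polynomial of degree at most $K$ in the coins, and the moduli of its coefficients add up to $O(b^2)$. Here and below the constants depend on $K$. Since $|\xi|b^2\le e^{-0.81L}$,
$$
 e^{i\xi\mathcal R(\eta)}=\sum_{n=0}^{K-1}\frac{(i\xi\mathcal R_K(\eta))^n}{n!}+O(e^{-KL/2})\,.
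$$
The sum is a polynomial of degree at most $K^2$, and the moduli of its coefficients add up to $O(1)$. Multiply one of its monomials by $\exp(i\xi\sum_{v\in V'}a_v\Delta_v\eta_v)$ and average over the coins. All but at most $K^2$ of the cosine factors in \eqref{cos} remain, so the result is bounded in modulus by $\exp\big(-(2^{m/2}-K^2)e^{-13W}\big)$.

Taking the expectation, and $L=\log|\xi|$, we arrive at $\widehat\nu(\xi)=O(|\xi|^{-K/2})$ for every $K$. So the density is smooth.

In the Ising case, $X$ is bounded by $\sup|h|+N|J|$. It is nonconstant because $h$ is nonconstant and independent of the other terms. The formula for $\partial_iF$ in the proof of Theorem \ref{th:ex} gives the remaining assumption.
\end{proof}

Branching cannot be dispensed with. For $N=1$, a field with two values, and $\tanh(|J|/2)<1/2$, the support of the solution is covered by $2^n$ intervals of length $o(2^{-n})$, and it has Lebesgue measure zero.

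\end{document}
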